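\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bx}{\mathbf{x}}
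\newcommand{\bpsi}{{\boldsymbol{\psi}}}
\newcommand{\blam}{{\boldsymbol{\lambda}}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\Nloc}{N^{\mathrm{loc}}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ht}{ht}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\title[Local solubility of $Ax^\ell+By^m+Cz^n=0$]{Exact densities and asymptotics for local solubility of $Ax^\ell+By^m+Cz^n=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how often $Ax^\ell+By^m+Cz^n=0$ has primitive local solutions, for arbitrary exponents and over an arbitrary number field. We compute the probability of $\p$-adic solubility at every prime. This puts the rational functions of Keyes and Kobin in closed form and, away from the pairwise gcds of the exponents, decides exactly when they give the correct value. We then prove an asymptotic formula, with explicit leading constant, for the number of everywhere locally soluble equations of height at most $T$, and extend it to a complete expansion in powers of $\log T$. For $(\ell,m,n)=(8,8,8)$ over $\Q$, the second term is smaller than the first by a factor of only $(\log T)^{3/4}$.
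\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field and let $\ell,m,n$ be positive integers. We say that the generalized Fermat equation
\begin{equation}\label{eq:gfe}
Ax^\ell+By^m+Cz^n=0
\end{equation}
is \emph{soluble} at a prime $\p$ if it has a \emph{primitive} solution in the completion $\OO_\p$, that is, a solution in which some coordinate is a unit. At an archimedean place we ask for a nonzero solution. Let $\rho(\p)=\rho_{\ell,m,n}(\p)$ be the probability that \eqref{eq:gfe} is soluble at $\p$ for Haar random $(A,B,C)\in\OO_\p^3$.

It is convenient to write $(n_1,n_2,n_3)=(\ell,m,n)$ and $\{i,j,k\}=\{1,2,3\}$, and to put
\[
g_0=\gcd(n_1,n_2,n_3),\quad g_k=\gcd(n_i,n_j),\quad q=N\p,\quad t=1/q,\quad d_\nu=d_\nu(\p)=\gcd(q-1,g_\nu).
\]
Keyes and Kobin \cite[Theorem 1.2 and \S5.3]{KK} proved that, outside a finite set of primes, $\rho(\p)$ is a rational function of $q$ determined by $\bd=(d_1,d_2,d_3)$. They obtain this function by solving linear systems whose size grows with the exponents, and they treat some of the excluded primes by separate arguments.

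Our first theorem gives the function in closed form and excludes no primes. For $(u_1,u_2,u_3)\in(\F_q^\times)^3$, consider the nonzero solutions in $\F_q^3$ of
\begin{equation}\label{eq:red}
u_1x_1^{n_1}+u_2x_2^{n_2}+u_3x_3^{n_3}=0.
\end{equation}
Let $\varepsilon_0$ be the proportion of triples for which there are none. Let $\varepsilon_k$ be the proportion for which there are some, but all have $x_k=0$.

\begin{theorem}\label{thm:local}
Let $\Theta_0,\Theta_k,\Theta_{ij},\Theta_k^*\in\Q(t)$ be the explicit functions of Definition \ref{def:theta}, which depend only on $\ell,m,n$, and set
\[
R_\bd(t)=\Theta_0+\sum_k\frac{\Theta_k}{d_k}-\sum_{i<j}\frac{\Theta_{ij}}{d_id_j}.
\]
\begin{enumerate}[label=(\roman*)]
\item For every $\p\nmid g_1g_2g_3$ we have
\[
\rho(\p)=R_\bd(t)-\varepsilon_0\Theta_0(t)-\sum_k\varepsilon_k\Theta_k^*(t).
\]
\item For such $\p$ we have $\rho(\p)\le R_\bd(t)$. Equality holds if and only if $\varepsilon_0=0$ and $\varepsilon_k=0$ for each $k$ with $n_i\neq n_j$. In particular it holds when
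\begin{equation}\label{eq:range}
q+1-\gamma\lfloor2\sqrt q\rfloor>\max(d_1,d_2,d_3),\quad\text{where}\quad
\gamma=1+\frac12\Bigl(\frac{d_1d_2d_3}{d_0}-d_1-d_2-d_3\Bigr).
\end{equation}
\item For every $\p$, including the divisors of $g_1g_2g_3$, the number $\rho(\p)$ is given by the finite sum of congruence counts \eqref{eq:wild}.
\end{enumerate}
\end{theorem}

\begin{example}[see \S\ref{subsec:small}]
The range in \cite[Theorem 1.2]{KK} is \eqref{eq:range} with $\gamma$ replaced by the genus of the coarse curve attached to \eqref{eq:gfe}, which is at least $\gamma$. For $(6,10,15)$ over $\Q$, the formula is given there for $p>467$. We find that it also holds for all $p>11$ with $p\not\equiv1\pmod{15}$. For $(4,4,2)$ the prime $5$ is a true exception:
\[
\rho_{4,4,2}(5)=R_{(2,2,4)}(1/5)-\frac{25}{3027336}.
\]
\end{example}

When $\ell=m=n$ and $K=\Q$, the local densities were computed by Hirakawa and Kanamura \cite{HK} and by Koymans, Paterson, Santens and Shute \cite{KPSS}. As in those papers, we sort the equations by the valuations of their coefficients.

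We turn to solubility at all places at once. For $P=[A:B:C]\in\PP^2(K)$ let $\Ht(P)=\prod_v\max(|A|_v,|B|_v,|C|_v)$, where $|\cdot|_v$ is the modulus of $K_v$. By Schanuel's theorem \cite{Sch}, the number of points of height at most $T$ is asymptotic to $c_KT^3$ for an explicit $c_K>0$. Put
\[
\Nloc_{\ell,m,n}(K;T)=\#\{P\in\PP^2(K):\Ht(P)\le T,\ \eqref{eq:gfe}\text{ is soluble at every place}\}.
\]
Keyes and Kobin \cite[Theorem 1.5 and \S5.3]{KK} showed that $\Nloc_{\ell,m,n}(K;T)/c_KT^3$ tends to $\prod_\p\rho(\p)$ if the exponents are pairwise coprime, and to $0$ if they are not. Our second theorem determines this ratio to within any power of $\log T$.

Let $g=\lcm(g_1,g_2,g_3)$ and $\GG=\Gal(K(\mu_g)/K)\subseteq(\Z/g\Z)^\times$. We regard each $\psi\in\widehat\GG$ as an id\`ele class character, with $\psi(\p)=\psi(N\p\bmod g)$ for $\p\nmid g$. For $\bpsi=(\psi_1,\psi_2,\psi_3)\in\widehat\GG^3$ set
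\[
\alpha_i(\psi)=\frac1{\#\GG}\sum_{r\in\GG}\frac{\psi(r)}{\gcd(r-1,g_i)},\qquad
\Delta(\bpsi)=\sum_{i=1}^3\bigl(1-\alpha_i(\psi_i)\bigr).
\]
These numbers are real. Write $\alpha_i=\alpha_i(1)$ and $\Delta=\Delta(1,1,1)$, so that $\Delta(\bpsi)>\Delta$ for all other $\bpsi$. Let $f_v(A,B,C)$ be the indicator function of solubility at $v$, and let $\rho_v(\bpsi)$ be the mean value of
\[
f_v(A,B,C)\,\psi_{1,v}(A)\psi_{2,v}(B)\psi_{3,v}(C)
\]
on $\{|A|_v,|B|_v,|C|_v\le1\}$. Finally, let $r_K$ be the residue of $\zeta_K$ at $1$, let $w_K$ be the number of roots of unity in $K$, and put
\[
\kappa=\gcd(\ell,m,n,w_K).
\]

\begin{theorem}\label{thm:global}
Let $K$ and $\ell,m,n$ be arbitrary.
\begin{enumerate}[label=(\roman*)]
\item As $T\to\infty$,
\[
\frac{\Nloc_{\ell,m,n}(K;T)}{c_KT^3}\sim
\frac{\kappa\,\delta_\infty}{\Gamma(\alpha_1)\Gamma(\alpha_2)\Gamma(\alpha_3)}\,
\frac1{(r_K\log T)^{\Delta}}\prod_\p\rho(\p)\Bigl(1-\frac1{N\p}\Bigr)^{-\Delta}.
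\]
Here $\delta_\infty=(3/4)^{r_1}$ if $g_0$ is even and $K$ has $r_1$ real places, and $\delta_\infty=1$ if $g_0$ is odd. The product, ordered by norm, converges to a positive number.
\item There are constants $c_{\bpsi,\nu}$ such that, for every integer $J\ge1$,
\[
\frac{\Nloc_{\ell,m,n}(K;T)}{c_KT^3}
=\sum_{\psi_1\psi_2\psi_3=1}\ \sum_{\nu=0}^{J-1}\frac{c_{\bpsi,\nu}}{(\log T)^{\Delta(\bpsi)+\nu}}
+O_J\Bigl(\frac1{(\log T)^{\Delta+J}}\Bigr).
\]
The first coefficient belonging to $\bpsi$ is
\begin{equation}\label{eq:const}
c_{\bpsi,0}=\frac{\kappa\,r_K^{-\Delta(\bpsi)}}{\prod_i\Gamma(\alpha_i(\psi_i))}
\prod_{v\mid\infty}\rho_v(\bpsi)\prod_\p\rho_\p(\bpsi)\Bigl(1-\frac1{N\p}\Bigr)^{-\Delta(\bpsi)}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{example}[see \S\ref{subsec:lead} and \S\ref{subsec:888}]
Over $\Q$ we have $\Delta=1/3$ for $(3,3,2)$ and $\Delta=31/30$ for $(6,10,15)$. The nontrivial characters in (ii) cannot be omitted: there are $c,c'>0$ with
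\begin{equation}\label{eq:888}
\Nloc_{8,8,8}(\Q;T)=\frac{c\,T^3}{(\log T)^{63/32}}+\frac{c'\,T^3}{(\log T)^{87/32}}+O\Bigl(\frac{T^3}{(\log T)^{95/32}}\Bigr).
\end{equation}
\end{example}

The closest earlier result is that of Koymans, Paterson, Santens and Shute \cite{KPSS}, which is part (i) for $K=\Q$ and $\ell=m=n$. It followed the upper bounds of Browning and Dietmann \cite{BD} and the asymptotic for diagonal conics of Loughran, Rome and Sofos \cite{LRS}. For unequal exponents, Duque-Rosero, Keyes, Kobin, Roy, Sankar and Wang \cite[Theorem C]{DKKRSW} found the order of magnitude over $\Q$ in the subfamily $A=1$ of signature $(2,2,n)$ with $n$ odd. Part (i) has the shape conjectured in \cite{LS,LRS} for rational points in families of varieties, although primitive solutions are in general integral points on stacky curves. For other recent cases of those conjectures over $\Q$, see \cite{CKR,MSSW}.

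The proof of Theorem \ref{thm:global} uses the method of linked variables of Heath-Brown \cite{HB} and Fouvry and Kl\"uners \cite{FK}; see also \cite{FI}. From \cite{KPSS} we take the idea of indexing characters of higher order by ideals of cyclotomic fields. We carry out the method on the $S$-integers of $K$, uniformly in a twist by Hecke characters. This uniformity lets us handle the units and the height while saving every power of $\log T$.

\begin{remark}
The error term in (ii) is ineffective, as it rests on Siegel's theorem. Also, our results concern local solubility only. They give the number of equations with a global solution when the Hasse principle applies, as it does for $K$-points on diagonal conics.
\end{remark}

\subsection{Organization}
In \S\ref{sec:prelim} we give criteria for $\p$-adic solubility and state the results that we quote. The probabilities entering Theorem \ref{thm:local} are computed in \S\ref{sec:probs}, and the character sums entering Theorem \ref{thm:global} are estimated in \S\ref{sec:sums}. Both theorems are proved in \S\ref{sec:proofs}. Examples follow in \S\ref{sec:examples}.

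\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $\bA=(A_1,A_2,A_3)$ for the coefficients and $x_1,x_2,x_3$ for the unknowns. We always assume $A_1A_2A_3\ne0$. This discards a null set locally, and $O(T^2)$ points of height at most $T$. Put $L_k=\lcm(n_i,n_j)$, and fix a common multiple $L$ of $n_1,n_2,n_3$. The function $f_v$ is unchanged if all the $A_i$ are multiplied by one element of $K_v^\times$, or if one $A_i$ is multiplied by the $L$-th power of a unit. Implied constants may depend on $K,\ell,m,n,L$ and on the set $S$ chosen in \S\ref{sec:sums}.

\subsection{$\p$-adic solutions}\label{subsec:padic}
Fix $\p$, with valuation $v$ and uniformizer $\pi$. Write $A_i=\pi^{a_i}u_i$ with $a_i\ge0$ and $u_i$ a unit, and use the same letter for the residue of $u_i$. Put
\[
P_i=a_i+n_i\Z_{\ge0},\qquad M=\max(a_1,a_2,a_3),\qquad e_k=\min(P_i\cap P_j),
\]
where $\min\emptyset=\infty$. If $e_k$ is finite, then $P_i\cap P_j=e_k+L_k\Z_{\geq0}$. Consider the conditions
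\begin{align*}
\sV_0&:\ M\in P_1\cap P_2\cap P_3, & \sU_0&:\ \eqref{eq:red}\text{ has a solution in }(\F_q^\times)^3,\\
\sV_k&:\ e_k=\max(a_i,a_j)\text{ or }e_k<a_k, & \sU_k&:\ -u_i/u_j\in(\F_q^\times)^{g_k}.
\end{align*}
Since $g_k=\gcd(n_i,n_j)$, condition $\sU_k$ says that \eqref{eq:red} has a nonzero solution with $x_k=0$.

\begin{lemma}\label{lem:criterion}
Suppose $\p\nmid g_1g_2g_3$. Then \eqref{eq:gfe} is soluble at $\p$ if and only if $\sV_\nu$ and $\sU_\nu$ both hold for some $\nu\in\{0,1,2,3\}$.
\end{lemma}

\begin{proof}
In a primitive solution, the term $A_ix_i^{n_i}$ has valuation in $P_i\cup\{\infty\}$, and for some $i$ this valuation equals $a_i$. The least of the three valuations, say $e$, occurs at least twice. If it occurs three times, then $e=M$, and we get $\sV_0$ and $\sU_0$. If it occurs only for $i$ and $j$, then $\sU_k$ holds and $e\in P_i\cap P_j$. In that case $e=\max(a_i,a_j)$ if $x_i$ or $x_j$ is a unit, and $e<a_k$ if $x_k$ is a unit. So $\sV_k$ holds.

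For the converse, note that $\p$ divides at most one exponent. Given $\sV_0$, substitute $x_i=\pi^{(M-a_i)/n_i}y_i$ for all $i$ and divide by $\pi^M$. By $\sU_0$ and Hensel's lemma there is a solution in units $y_i$, and the resulting triple is primitive. Given $\sV_k$, substitute $x_i=\pi^{(e_k-a_i)/n_i}y_i$ and $x_j=\pi^{(e_k-a_j)/n_j}y_j$. Take $x_k=1$ if $e_k<a_k$, and $x_k=0$ otherwise. After division by $\pi^{e_k}$, condition $\sU_k$ and Hensel's lemma give a solution in units $y_i,y_j$. The resulting triple is primitive by $\sV_k$.
\end{proof}

\begin{lemma}\label{lem:weil}
If \eqref{eq:range} holds, then $\varepsilon_0=\varepsilon_1=\varepsilon_2=\varepsilon_3=0$.
\end{lemma}

\begin{proof}
There are $d_1d_2d_3/d_0$ triples $\chi$ of characters of $\F_q^\times$ with $\chi_i^{n_i}=1$ and $\chi_1\chi_2\chi_3=1$, and $d_k$ of them have $\chi_k=1$. So exactly $2\gamma$ of them have no trivial entry. By \cite{Weil}, equation \eqref{eq:red} has $(q-1)(q+1+\sum_\chi j_\chi)$ nonzero solutions. The sum is over these $2\gamma$ triples, and $j_\chi$ is $\prod_i\overline\chi_i(u_i)$ times a Jacobi sum of modulus $\sqrt q$.

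We now use an argument of Serre \cite{Ser}. The numbers $\lfloor2\sqrt q\rfloor+1+j_\chi+\overline{j_\chi}$ are positive algebraic integers permuted by the Galois group. Their product is therefore at least $1$, and so is their mean. Hence $\sum j_\chi\ge-\gamma\lfloor2\sqrt q\rfloor$. At most $(q-1)d_k$ nonzero solutions have $x_k=0$, so \eqref{eq:range} gives one with $x_k\ne0$.
\end{proof}

The next lemma holds at every prime. Put $b=2v(L)+1$, so that all elements of $1+\p^b\OO_\p$ are $L$-th powers.

\begin{lemma}\label{lem:periodic}
Suppose $a_i\le a_j\le a_k$.
\begin{enumerate}[label=(\roman*)]
\item Equation \eqref{eq:gfe} is soluble at $\p$ if and only if it has a primitive solution modulo $\p^{M+b}$.
\item If $a_j-a_i\ge1$, then replacing $A_i$ by $\pi^{-L}A_i$ does not change $f_\p$.
\item If $a_k-a_j\ge L+b$, then replacing $A_k$ by $\pi^LA_k$ does not change $f_\p$.
\end{enumerate}
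\end{lemma}

\begin{proof}
(i) The error in the congruence can be absorbed into a term whose variable is a unit, by multiplying that term by an element of $1+\p^b\OO_\p$.

(ii) In an integral solution of either equation, the $i$-th term has valuation at least $a_j>a_i$. So $x_i$ is not a unit, and $x_i\mapsto\pi^{L/n_i}x_i$ matches the primitive solutions of the two equations.

(iii) Write $y_\nu=A_\nu x_\nu^{n_\nu}$. Suppose that $-A_i/A_j$ is a $g_k$-th power in $K_\p$. Then we can choose $x_i,x_j\in\OO_\p$ with $y_i=-y_j$ of valuation in $[a_j,a_j+L)$. Take $x_k=1$ and absorb $y_k$ into $y_j$ as in (i). This shows that both equations are soluble.

Suppose instead that it is not a $g_k$-th power. Then a nonzero solution has $y_k\neq0$ and $v(y_i),v(y_j)>v(y_k)-b$, since otherwise $-y_i/y_j\in1+\p^b\OO_\p$. So $v(y_i),v(y_j)>a_j+L$ for either equation. Hence $(x_i,x_j)\mapsto(\pi^{L/n_i}x_i,\pi^{L/n_j}x_j)$ matches their primitive solutions.
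\end{proof}

\subsection{Hilbert symbols}
In a number field containing $\mu_d$, let $(a,c)_v$ be the Hilbert symbol of order $d$, and let $\leg{\cdot}{\cdot}_d$ be the power residue symbol. We use the product formula $\prod_v(a,c)_v=1$, the relations $(a,1-a)_v=(a,-a)_v=1$, and the formula
\begin{equation}\label{eq:tame}
(a,c)_\p=\leg{(-1)^{v(a)v(c)}c^{v(a)}a^{-v(c)}}{\p}_d\qquad(\p\nmid d);
\end{equation}
see \cite[\S V.3, \S VI.8]{Neu}. With $d=\kappa$, define
\[
\beta_v(\bA)=(-A_1/A_3,-A_2/A_3)_v\in\mu_\kappa.
\]
Subscripts such as $i+1$ are read modulo $3$.

\begin{lemma}\label{lem:beta}
If $f_v(\bA)=1$, then $\beta_v(\bA)=1$. If $\p\nmid L$ and $(a_i,a_{i+1},a_{i+2})=(1,0,0)$, then
\[
f_\p(\bA)=\frac1{d_i(\p)}\sum_{\chi^{g_i}=1}\chi(-A_{i+1}/A_{i+2}),\qquad
\beta_\p(\bA)=\leg{-A_{i+1}/A_{i+2}}{\p}_\kappa,
\]
where $\chi$ runs over characters of $\F_q^\times$.
\end{lemma}

\begin{proof}
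Put $a=-A_1/A_3$ and $c=-A_2/A_3$. A solution gives $ax^\kappa+cy^\kappa=z^\kappa$ with $(x,y,z)\neq0$. Modulo $\kappa$-th powers, the pair $(a,c)$ then has one of the forms $(u,1-u)$, $(u,-u)$, $(u,1)$, $(1,u)$. This proves the first claim.

In the second situation $\sV_i$ holds. Another $\sV_\nu$ can hold only if $n_{i+1}=1$ or $n_{i+2}=1$, and then $\sU_i$ is automatic. By Lemma \ref{lem:criterion}, solubility is therefore equivalent to $\sU_i$. The formula for $\beta_\p$ follows from \eqref{eq:tame}.
\end{proof}

\subsection{Analytic results}\label{subsec:analytic}
We quote three classical theorems. Here $\R_{>0}$ is embedded diagonally in the archimedean id\`eles.
\begin{enumerate}[label=(\Alph*)]
\item (Landau \cite{Lan}, in a weak form.) Let $E$ be a number field of degree at most $D$. A nonprincipal ray class character $\Xi$ of $E$ modulo $\fm$ satisfies $\sum_{N\fA\le y}\Xi(\fA)\ll_E N\fm\cdot y^{1-1/D}$.
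\item (Siegel--Walfisz for Hecke characters; Mitsui \cite{Mit}, see also \cite{Gol}.) Let $C>0$. Let $\Psi\ne1$ be a unitary Hecke character of $K$, trivial on $\R_{>0}$, whose conductor norm and archimedean parameters are at most $(\log y)^C$ in size. Then $\sum_{N\p\le y}\Psi(\p)\ll_C y(\log y)^{-C}$.
\item (Selberg--Delange \cite[Chapter II.5]{Ten}.) Let $F(s)=\sum a_rr^{-s}$ have coefficients bounded by those of a power of $\zeta(s)$. Suppose that $F(s)\zeta(s)^{-z}$ is holomorphic and $O((1+|\Im s|)^{1/2})$ in a region $\Re s\ge1-c/\log(2+|\Im s|)$. Then there are $b_\nu$ such that, for all $J\geq1$,
\[
\sum_{r\le y}a_r=y(\log y)^{z-1}\Bigl(\sum_{\nu<J}b_\nu(\log y)^{-\nu}+O_J\bigl((\log y)^{-J}\bigr)\Bigr),\qquad
b_0=\frac{\lim_{s\to1^+}(s-1)^zF(s)}{\Gamma(z)}.
\]
\end{enumerate}

\section{Probabilities}\label{sec:probs}

For random $\bA\in\OO_\p^3$ the six variables $a_i,u_i$ are independent, and $\Pr(a_i=a)=(1-t)t^a$. Let $\sigma_\p(\ba)$ be the probability of solubility given the valuations $\ba=(a_1,a_2,a_3)$. It is invariant under $\ba\mapsto\ba+(1,1,1)$.

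\begin{definition}\label{def:theta}
Let $[e]_i$ be the least nonnegative residue of $e$ modulo $n_i$. Put
\begin{gather*}
\omega=\frac{(1-t)^3}{1-t^3},\qquad I_k=\frac{\omega}{1-t^{2n_k}},\qquad
J_k=\frac{1-t}{(1+t)(1-t^{n_k})}-\frac{tI_k}{1-t},\qquad
\phi_k=\frac{1-t^{3n_k}}{1-t^{2n_k}},\\
G_k=\frac{(1-t)^3}{(1-t^{n_i})(1-t^{n_j})}\left(\sum_{e=0}^{L_k-1}\frac{t^{e+[e]_i+[e]_j}}{1-t^{L_k}}
-\frac{t^{n_j}\phi_i+t^{n_i}\phi_j-t^{n_i+n_j}}{1-t^3}\right),
\end{gather*}
and
\begin{align*}
\Theta_0&=\omega+\sum_k(G_k-I_k),\\
\Theta_k&=\frac{t-t^{L_k}}{1-t}\,G_k+J_i+J_j-\frac{\omega}{1-t^2}-G_i-G_j+I_k,\\
\Theta_{ij}&=\frac{(t^{n_k}-t^{L_i})G_i+(t^{n_k}-t^{L_j})G_j}{1-t^{n_k}},\\
\Theta_k^*&=(1-t^{L_k})G_k-I_i-I_j+\omega.
\end{align*}
\end{definition}

\begin{lemma}\label{lem:theta}
We have $\sV_1\cap\sV_2\cap\sV_3\subseteq\sV_0$, and
\[
\Pr(\sV_0)=\Theta_0,\qquad\Pr(\sV_k\smallsetminus\sV_0)=\Theta_k,\qquad
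\Pr((\sV_i\cap\sV_j)\smallsetminus\sV_0)=\Theta_{ij}.
\]
The events $\sZ_k=\sV_0\smallsetminus\sV_k$ are pairwise disjoint, and $\Pr(\sZ_k)=\Theta_k^*$. This probability is positive if and only if $n_i\ne n_j$.
\end{lemma}

\begin{proof}
For $e\ge0$ we have $\Pr(e\in P_i)=(1-t)(t^{[e]_i}-t^{e+n_i})/(1-t^{n_i})$. Multiply by $\Pr(e\in P_j)\Pr(a_k=e)$ and sum over $e$, using $\sum_et^{2e+[e]_i}=\phi_i/(1-t^3)$. This gives $\Pr(a_k\in P_i\cap P_j)=G_k$. Since $a_k$ is independent of $e_k$, it follows that
\begin{equation}\label{eq:shift}
\Pr(a_k\in e_k+r+L_k\Z_{\ge0})=t^rG_k\qquad(r\ge0).
\end{equation}
Summing geometric series, we also find
\begin{gather*}
\Pr(a_1=a_2=a_3)=\omega,\qquad\Pr(a_i=a_j\in P_k)=I_k,\qquad\Pr(a_i=a_j\ge a_k)=\frac\omega{1-t^2},\\
\Pr(a_k\le a_i\in P_j)=(1-t)^2\sum_{a,r\ge0}t^{2a+rn_j}(1-t^{a+rn_j+1})=J_j.
\end{gather*}

The event $\sV_0$ is the union of the three events $\mathsf W_k=\{a_k\in P_i\cap P_j\}$, and $\mathsf W_i\cap\mathsf W_j=\{a_i=a_j\in P_k\}$. Inclusion--exclusion gives $\Pr(\sV_0)=\Theta_0$.

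Split $\sV_k$ into the disjoint events $\{e_k<a_k\}$ and $\{a_k\le e_k=\max(a_i,a_j)\}$. On the first, $\sV_0$ fails exactly when $L_k\nmid a_k-e_k$. By \eqref{eq:shift} this contributes $(t+\dots+t^{L_k-1})G_k$. The second has probability $J_i+J_j-\omega/(1-t^2)$. It meets $\sV_0$ in $\mathsf W_i\cup\mathsf W_j$, which has probability $G_i+G_j-I_k$. This gives $\Theta_k$.

Suppose that $\sV_i$ and $\sV_j$ hold. If $a_k=M$, they say that $M\in P_j$ and $M\in P_i$, so $\sV_0$ holds. This proves the inclusion in the lemma. If $a_i=a_j=M$, they give $M\in P_k$, and again $\sV_0$ holds. So outside $\sV_0$, one of $a_i,a_j$ exceeds both other valuations. If it is $a_i$, the event $(\sV_i\cap\sV_j)\smallsetminus\sV_0$ says that $a_i-e_i$ is positive, divisible by $n_k$, and not divisible by $L_i$. By \eqref{eq:shift} this has probability $G_i(t^{n_k}-t^{L_i})/(1-t^{n_k})$. Adding the symmetric term gives $\Theta_{ij}$.

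On $\sV_0$ we have $\max(a_i,a_j)\le e_k\le M$. Hence $\sZ_k=\{e_k=a_k>\max(a_i,a_j)\}$, and these events are disjoint. By \eqref{eq:shift}, $\Pr(e_k=a_k)=(1-t^{L_k})G_k$. Also $\Pr(e_k=a_k=\max(a_i,a_j))=I_i+I_j-\omega$. The difference is $\Theta_k^*$. If $n_i=n_j$, then $e_k$ is $\max(a_i,a_j)$ or $\infty$, so $\sZ_k$ is empty. Otherwise $\sZ_k$ contains $(a_i,a_j,a_k)=(n_j,n_i,n_i+n_j)$.
\end{proof}

\section{Character sums}\label{sec:sums}

From now on we take $L$ to be divisible by $\#\GG$ as well. Fix a finite set of places $S$ containing the archimedean places, the divisors of $L$ and the primes at which \eqref{eq:range} fails. Take it large enough that the ring $\OO_S$ of $S$-integers is principal, and put $U=\OO_S^\times$. Ideals in this section are nonzero ideals of $\OO_S$, or of its integral closure $\OO_{E,S}$ in an extension $E$. Choose a generator $\pi(\p)$ of each prime of $\OO_S$, and extend $\pi$ multiplicatively to all ideals. Let $h_i$ be the completely multiplicative function on ideals with $h_i(\p)=1/d_i(\p)$. Fourier inversion on $\GG$ gives
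\begin{equation}\label{eq:hfourier}
h_i(\p)=\sum_{\psi\in\widehat\GG}\alpha_i(\overline\psi)\psi(\p).
\end{equation}

Let $K_S=\prod_{v\in S}K_v$ and $|x|=\prod_{v\in S}|x_v|_v$, so that $|a|=N(a\OO_S)$ for nonzero $a\in\OO_S$. Normalize the embedding of $\R_{>0}$ so that $|u|=u$. Let $\KK$ be the maximal compact subgroup of $K_S^\times$, and let $\KK^L$ and $U^L$ denote the subgroups of $L$-th powers. By the $S$-unit theorem,
\[
\YY=K_S^\times/\R_{>0}\KK^LU^L
\]
is a compact abelian Lie group. For a character $\lambda$ of $\YY$ or $\YY^3$, let $\|\lambda\|$ be $1$ plus the length of its differential. A subscript $S$ denotes a product over $v\in S$, as in $f_S$, $\beta_S$ and $\psi_S$. For $\psi\in\widehat\GG$ we have $\overline{\psi_S}(a)=\psi(a\OO_S)$, and $\psi\mapsto\psi_S$ embeds $\widehat\GG$ in $\widehat\YY$. We call the characters in the image \emph{cyclotomic}.

\subsection{A linear estimate}

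\begin{lemma}\label{lem:SW}
Let $C>0$ and $Y\geq3$. Let $\lambda\in\widehat\YY$, and let $\xi$ be a character of $(\OO_S/\fm)^\times$ with $\xi^L=1$. Suppose that $\xi\ne1$ or that $\lambda$ is not cyclotomic. If $\|\lambda\|,N\fm\le(\log Y)^C$ and $N\mathfrak r\le Y^C$, then
\[
\sum_{\substack{b\bmod U^L,\ |b|\le Y\\ (b,\fm\mathfrak r)=1}}\mu^2(b)h_i(b)\lambda(b)\xi(b)\ll_CY(\log Y)^{-C},
\]
where $b$ runs over nonzero elements of $\OO_S$.
\end{lemma}

\begin{proof}
The sum vanishes unless $\lambda\xi$ is trivial on $U$. In that case $\Psi(b\OO_S)=\lambda(b)\xi(b)$ defines a Hecke character trivial on $\R_{>0}$. Its conductor has norm $O(N\fm)$, and its archimedean parameters are $O(\|\lambda\|)$. By hypothesis $\Psi\psi\ne1$ for all $\psi\in\widehat\GG$. Put $z=\exp\sqrt{\log Y}$. By \eqref{eq:hfourier} and (B),
\[
\sum_{N\p\le y}h_i(\p)\Psi(\p)\ll y(\log Y)^{-C-1}\qquad(z\le y\le Y).
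\]
By Rankin's trick, at most $Yz^{-1}(\log Y)^{O(1)}$ ideals in our sum have no prime factor of norm above $z$. Write each of the others as $\mathfrak c\p$, where $\p$ is its last prime factor in a fixed ordering by norm. For given $\mathfrak c$, the prime $\p$ runs over all primes with norm in a subinterval of $(z,Y/N\mathfrak c]$, with $O(\log Y)$ exceptions. The total is
\[
\ll\sum_{N\mathfrak c\le Y/z}\Bigl(\frac{Y}{N\mathfrak c\,(\log Y)^{C+1}}+\log Y\Bigr)\ll Y(\log Y)^{-C}.\qedhere
\]
\end{proof}

\subsection{A bilinear estimate}
For each $d\mid g$, the group $\Gal(K(\mu_d)/K)$ acts freely on the injective characters $\iota\colon\mu_d\to\mathbb C^\times$. Choose one $\iota$ in each orbit. We call the resulting pairs $\theta=(d,\iota)$ \emph{types}, and put $E_\theta=K(\mu_d)$. A type is \emph{rational} if $E_\theta=K$. For an ideal $\fA$ of $\OO_{E_\theta,S}$ we write
\[
\chi_{\theta,\fA}=\iota\circ\leg{\cdot}{\fA}_d,
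\]
and we denote its norm to $K$ by the corresponding lower case letter $\fa$.

Every character $\chi$ of $(\OO_S/\p)^\times$ with $\chi^g=1$ equals $\chi_{\theta,\mathfrak P}$ for exactly one type $\theta$ and one prime $\mathfrak P$ of relative norm $\p$. Indeed, if $\chi$ has order $d$, then $\p$ splits completely in $K(\mu_d)$. Each $\mathfrak P\mid\p$ determines one $\iota$ with $\chi=\iota\circ\leg{\cdot}{\mathfrak P}_d$. Replacing $\mathfrak P$ by $\tau\mathfrak P$ replaces $\iota$ by $\iota\circ\tau^{-1}$, so exactly one $\mathfrak P$ gives a chosen representative.

\begin{lemma}\label{lem:bilinear}
Let $\theta,\theta'$ be types which are not one and the same rational type. For ideals $\fA$ of $\OO_{E_\theta,S}$ and $\fB$ of $\OO_{E_{\theta'},S}$ put
\[
\Phi(\fA,\fB)=\chi_{\theta,\fA}(\pi(\fb))\,\overline{\chi_{\theta',\fB}(\pi(\fa))}
\]
if $(\fa,\fb)=1$, and $\Phi(\fA,\fB)=0$ otherwise. Let $x_\fA,y_\fB$ have modulus at most $1$ and be supported on ideals with $\fa,\fb$ squarefree. There is $\delta>0$, depending only on $K$ and $g$, such that for $Y,Z\ge2$,
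\[
\Sigma=\sum_{N\fA\le Y}\sum_{N\fB\le Z}x_\fA y_\fB\Phi(\fA,\fB)\ll YZ\min(Y,Z)^{-\delta}(\log YZ)^{O(1)}.
\]
\end{lemma}

\begin{proof}
By symmetry assume $Z\le Y$. Write $\theta=(d,\iota)$, $E=E_\theta$ and $D=[K(\mu_g):\Q]$. Since $U/U^L$ is finite, we may assume that all the $\chi_{\theta',\fB}$ that occur have the same restriction to $U$.

For two such ideals $\fB_1,\fB_2$, put $\Xi(\fA)=\Phi(\fA,\fB_1)\overline{\Phi(\fA,\fB_2)}$. Fix a modulus $\fm_0$ of $E$, whose support consists of the finite and real places above $S$, such that every $x\equiv1\pmod{\fm_0}$ is a $d$-th power at all places above $S$. Let $x$ be such an element, prime to $\fb_1\fb_2$. The chosen generator of the ideal $(N_{E/K}x)$ differs from $N_{E/K}x$ by an element of $U$, whose contribution to $\Xi$ cancels. The product formula in $E$ and \eqref{eq:tame} therefore give
\[
\Xi(x\OO_{E,S})=\xi_1(x)\overline{\xi_2(x)},\qquad
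\xi_\nu(x)=\iota\left(\leg{x}{\fb_\nu\OO_{E,S}}_d\right)\overline{\chi_{\theta',\fB_\nu}(N_{E/K}x)}.
\]
Thus $\Xi$ is a ray class character modulo $\fm_0\fb_1\fb_2$. This modulus has norm $O(Z^{2D})$.

We claim that $\Xi$ is nonprincipal if $\fb_1\ne\fb_2$. Suppose not. Let $\q$ divide just one of these ideals, say $\fb_1$, and let $\mathfrak Q$ be the prime of $\fB_1$ above it. By the Chinese remainder theorem,
\[
\iota\left(\leg{x}{\q\OO_{E,S}}_d\right)=\chi_{\theta',\mathfrak Q}(N_{E/K}x)\qquad\text{for all }x\in(\OO_{E,S}/\q)^\times.
\]
Replacing $x$ by $\tau x$, with $\tau\in\Gal(E/K)$, fixes the right side and applies $\tau$ to the residue symbol. As $\q$ is unramified in $E$, that symbol takes every value in $\mu_d$. Hence $\tau=1$, and so $E=K$. The identity now reads $\chi_{\theta,\q}=\chi_{\theta',\mathfrak Q}$, which forces $\theta=\theta'$. This contradicts the hypothesis and proves the claim.

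Put $r=D(2D+1)$. Since $\Phi$ is completely multiplicative in $\fA$, H\"older's inequality gives
\[
|\Sigma|^r\ll Z^{r-1}\sum_\fB\Bigl|\sum_\fA x_\fA\Phi(\fA,\fB)\Bigr|^r
=Z^{r-1}\sum_{N\fA\le Y^r}x'_\fA\sum_\fB y'_\fB\Phi(\fA,\fB).
\]
Here $|y'_\fB|\le1$, and $|x'_\fA|$ is at most the $r$-fold divisor function of $E$. (This way of lengthening a variable goes back to Heilbronn \cite{Hei}.) Apply Cauchy--Schwarz in $\fA$. There are $Z(\log Z)^{O(1)}$ pairs $\fB_1,\fB_2$ with $\fb_1=\fb_2$, and (A) applies to all other pairs. Hence
\[
|\Sigma|^{2r}\ll Z^{2r-2}Y^r\bigl(ZY^r+Z^{2+2D}Y^{r-2D-1}\bigr)(\log Y)^{O(1)}\ll Y^{2r}Z^{2r-1}(\log Y)^{O(1)}.\qedhere
\]
\end{proof}

\subsection{Averaging the local conditions}
Let $\bA\in(\OO_S\smallsetminus0)^3$. Call $\p\notin S$ \emph{simple} if $v_\p(A_1A_2A_3)=1$, and \emph{multiple} if $v_\p(A_1A_2A_3)\ge2$. At all other $\p\notin S$ we have $f_\p(\bA)=1$, by Lemmas \ref{lem:criterion} and \ref{lem:weil}. If $A_1,A_2,A_3$ generate $\OO_S$, define
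\[
f(\bA)=\prod_{\p\notin S}f_\p(\bA),\qquad
f^\flat(\bA)=\prod_{\p\text{ simple}}\sigma_\p(v_\p(\bA))\prod_{\p\text{ multiple}}f_\p(\bA),\qquad
\tilde f(\bA)=\prod_{\p\notin S}\sigma_\p(v_\p(\bA)).
\]
Otherwise set all three equal to $0$. For a bounded function $F$ invariant under $(U^L)^3$, and for $\blam\in\widehat\YY^3$, put
\[
\Sigma(F;\bX,\blam)=\sum_{\substack{\bA\bmod(U^L)^3\\|A_i|\le X_i}}F(\bA)\lambda_1(A_1)\lambda_2(A_2)\lambda_3(A_3).
\]
Throughout, $X$ is large, $X_1,X_2,X_3\le X$ and $\LL=\log X$. We call $F$ \emph{negligible} if for every $C>0$ we have, uniformly in $\bX$ and $\blam$,
\begin{equation}\label{eq:negl}
\Sigma(F;\bX,\blam)\ll_C\|\blam\|X^3\LL^{-C}.
\end{equation}

\begin{proposition}\label{prop:decouple}
The functions
\[
f^\flat-\tilde f\qquad\text{and}\qquad f-f^\flat\sum_{\varphi\in\widehat{\mu_\kappa}}\overline{\varphi(\beta_S)}
\]
are negligible. Moreover, \eqref{eq:negl} holds for $F=\tilde f$ whenever some $\lambda_i$ is not cyclotomic.
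\end{proposition}

\begin{proof}
\emph{Step 1: the multiple primes.}
The trivial bound is $O(X^3)$, so we may assume $\|\blam\|\le\LL^C$. Write $A_i=\pi(\fd_i)B_i$, where $\fd_i$ is the part of $A_i\OO_S$ supported on the multiple primes. Then $\fd=\fd_1\fd_2\fd_3$ is squarefull, and $B=B_1B_2B_3$ is squarefree and prime to $\fd$. The terms with $N\fd>\LL^{3C}$ contribute
\[
\ll X^3\sum_{\substack{\fd\text{ squarefull}\\N\fd>\LL^{3C}}}\frac{\tau_3(\fd)}{N\fd}\ll X^3\LL^{-C},
\]
where $\tau_3$ is the ternary divisor function. Only $\LL^{O_C(1)}$ triples $(\fd_i)$ remain. So it suffices to fix one with no common factor, and to save an arbitrary power $\LL^{C_1}$ in the sum over $\bB$. This sum has $|B_i|\le X_i'=X_i/N\fd_i$.

By Lemma \ref{lem:beta}, the product of the $\sigma_\p$ over the simple primes is $h(\bB)=\prod_ih_i(B_i)$. The product $\prod_{\p\mid\fd}f_\p(\bA)$ depends only on the classes of the $B_i$ in $(\OO_S/\fd)^\times$ modulo $L$-th powers. Expand it in characters $\prod_i\xi_i(B_i)$. There are $\LL^{O_C(1)}$ of these, and their coefficients are at most $1$ in modulus. The coefficient of the trivial character is $\prod_{\p\mid\fd}\sigma_\p(v_\p(\bA))$.

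Thus $\tilde f$ is the contribution of the trivial character to $f^\flat$, and each term of $f^\flat-\tilde f$ has some $\xi_i\ne1$. Sum over that $B_i$ first, using Lemma \ref{lem:SW} if $X_i'\ge X^{1/2}$ and the trivial bound otherwise. This shows that $f^\flat-\tilde f$ is negligible. The same argument proves the last assertion.

By Lemma \ref{lem:beta} and the product formula, $f^\flat\,\overline{\varphi(\beta_S)}=f^\flat\prod_{\p\mid B}\varphi(\beta_\p)$. Put $\Lambda_i=\lambda_i\xi_i$ and $\Lambda(\bB)=\prod_i\Lambda_i(B_i)$. It remains to prove
\begin{equation}\label{eq:goal}
\sum_\bB\Lambda(\bB)\Bigl(\prod_{\p\mid B}f_\p(\bA)-h(\bB)\sum_\varphi\prod_{\p\mid B}\varphi(\beta_\p(\bA))\Bigr)\ll X^3\LL^{-C_1}.
\end{equation}

\emph{Step 2: expansion at the simple primes.}
A \emph{slot} is a pair $(i,\theta)$, where $\theta=(d,\iota)$ is a type with $d\mid g_i$. Let $s$ be the number of slots. Lemma \ref{lem:beta} and our indexing of characters give
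\begin{equation}\label{eq:expand}
\prod_{\p\mid B}f_\p(\bA)=h(\bB)\sum_{(\fA_{i,\theta})}\ \prod_{(i,\theta)}\chi_{\theta,\fA_{i,\theta}}(-A_{i+1}/A_{i+2}).
\end{equation}
The sum is over tuples of ideals $\fA_{i,\theta}$ of $\OO_{E_\theta,S}$ with $\prod_\theta\fa_{i,\theta}=B_i\OO_S$ for each $i$. It has exactly $1/h(\bB)$ terms, so any part of the right side has modulus at most $1$.

Call a tuple \emph{diagonal} if all its nontrivial ideals belong to a single rational type $(d,\iota)$. If no $B_i$ is a unit, this forces $d\mid\kappa$. The types with $d\mid\kappa$ correspond to the characters $\varphi$ of $\mu_\kappa$, through $\varphi(\zeta)=\iota(\zeta^{\kappa/d})$. By Lemma \ref{lem:beta}, the diagonal tuples then contribute exactly the term subtracted in \eqref{eq:goal}.

Write $B_i=\epsilon_i\prod_\theta\pi(\fa_{i,\theta})$ with $\epsilon_i\in U/U^L$. Put $\eta=\LL^{-C_1}$, and divide the tuples into boxes
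\[
Y_{i,\theta}\le N\fA_{i,\theta}<(1+\eta)Y_{i,\theta},\qquad Y_{i,\theta}\in\{1,1+\eta,(1+\eta)^2,\dots\}.
\]
Whether a tuple is diagonal depends only on its box. Call a box \emph{inner} if
\[
X^{1/2}\le\prod_\theta Y_{i,\theta}\le(1+\eta)^{-s}X_i'\qquad(i=1,2,3).
\]
If $2X^{1/2}\le|B_i|\le(1+\eta)^{-s}X_i'$ for all $i$, then every tuple over $\bB$ lies in an inner box. The count of ideals of bounded norm has a power-saving error term, so only $O(\eta X^3)$ triples $\bB$ fail this condition. Each of them contributes $O(1)$.

Up to $O(\eta X^3)$, the left side of \eqref{eq:goal} is therefore the sum of the contributions of the inner boxes that are not diagonal. There are $O(\LL^{s(C_1+1)})$ of these. It suffices to bound each contribution by $O(X^3\LL^{-C_2})$, where $C_2=C_1+s(C_1+1)$.

\emph{Step 3: two large linked slots.}
Say that $(i,\theta)$ and $(j,\theta')$ are \emph{linked} if $i\ne j$ and $\theta,\theta'$ are not the same rational type. Suppose that two linked slots both have $Y\ge\LL^{C_3}$. Order them so that $j=i+1$, call their ideals $\fA$ and $\fB$, and fix all other variables.

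The only factors of \eqref{eq:expand} that involve both ideals are $\chi_{\theta,\fA}(\pi(\fb))$ and $\overline{\chi_{\theta',\fB}(\pi(\fa))}$. The only joint condition is $(\fa,\fb)=1$. So Lemma \ref{lem:bilinear} applies. Summing trivially over the other variables gives $O(X^3\LL^{O(1)-\delta C_3})$, which is enough if $C_3$ is large.

\emph{Step 4: the remaining boxes.}
In an inner box, each $i$ has a slot with $Y_{i,\theta}\ge X^{1/(2s)}$. If Step 3 does not apply, these three slots are pairwise unlinked. Hence they share a rational type $\theta=(d,\iota)$. As the box is not diagonal, some $\fA_{j,\theta'}$ with $\theta'\ne\theta$ is nontrivial. Choose $i\ne j$, and put
\[
\fm=\fd\prod_{j'\ne i}\ \prod_{\theta''\ne\theta}\fa_{j',\theta''}.
\]
Every slot in this product is linked to $(i,\theta)$, so $N\fm$ is bounded by a fixed power of $\LL$.

Fix all variables except $b=\epsilon_i\pi(\fa_{i,\theta})$. Then $b$ runs modulo $U^L$ over the squarefree elements prime to a fixed ideal of norm at most $X^3$, with $|b|$ in an interval. Put $c=-A_{i+1}/A_{i+2}$. For $\q\mid B_{i+1}B_{i+2}$, let $\chi_\q$ be the character modulo $\q$ selected by the tuple. Up to a bounded factor independent of $b$, the summand is
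\[
h_i(b)\Lambda_i(b)\,\iota\left(\leg{c}{b\OO_S}_d\right)\prod_{\q\mid B_{i+1}}\overline{\chi_\q(b)}\prod_{\q\mid B_{i+2}}\chi_\q(b).
\]
The product formula and \eqref{eq:tame} give
\[
\leg{c}{b\OO_S}_d=\prod_{v\in S}(c,b)_v\prod_{\q\mid\fd B_{i+1}B_{i+2}}\leg b\q_d^{v_\q(c)}.
\]
The product over $S$ gives a character of $\YY$ of finite order. At $\q\mid B_{i+1}B_{i+2}$, the total character is $(\chi_{\theta,\q}\overline{\chi_\q})^{\pm1}$. This is trivial exactly when $\q$ lies in a slot of type $\theta$.

The summand is therefore $h_i(b)\lambda(b)\xi(b)$, where $\|\lambda\|\le\LL^C$ and $\xi$ is a nontrivial character modulo $\fm$ with $\xi^L=1$. Since $Y_{i,\theta}\ge X^{1/(2s)}$, Lemma \ref{lem:SW} saves any power of $\LL$. This proves \eqref{eq:goal}.
\end{proof}

\subsection{The cyclotomic twists}

\begin{lemma}\label{lem:SD}
Let $\bpsi\in\widehat\GG^3$ and $z_i=\alpha_i(\psi_i)$. There is a formal power series in three variables with the following property. For every $C$, and every sufficiently long truncation $\mathcal P_\bpsi$ of the series, we have for $X^{1/2}\le X_i\le X$
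\[
\Sigma(\tilde f;\bX,\overline{\bpsi_S})=M_\bpsi(\bX)+O(X^3\LL^{-C}),
\]
where
\[
M_\bpsi(\bX)=\mathcal P_\bpsi\Bigl(\frac1{\log X_1},\frac1{\log X_2},\frac1{\log X_3}\Bigr)\prod_iX_i(\log X_i)^{z_i-1}.
\]
If $\psi_1\psi_2\psi_3=1$, then the product in \eqref{eq:const} converges. In that case $\kappa\,\mathcal P_\bpsi(0)\prod_{v\in S}\rho_v(\bpsi)$ equals the right side of \eqref{eq:const} times a positive constant depending only on $K,S,L$.
\end{lemma}

\begin{proof}
The function $\tilde f$ depends only on the ideals $\fa_i=A_i\OO_S$. So our sum is $[U:U^L]^3$ times a partial sum of the coefficients of
\[
F(\mathbf s)=\sum_{\fa_1,\fa_2,\fa_3}\tilde f(\fa_1,\fa_2,\fa_3)\prod_i\frac{\psi_i(\fa_i)}{N\fa_i^{s_i}}.
\]
Write $F(\mathbf s)=G(\mathbf s)\prod_iF_i(s_i)$, where $F_i(s)=\sum_\fa h_i(\fa)\psi_i(\fa)N\fa^{-s}$. The Euler factors of $G$ have no linear terms, so $G$ converges absolutely when all $\Re s_i>1/2$.

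By \eqref{eq:hfourier}, $F_i(s)$ is $\prod_\psi L(s,\psi\psi_i)^{\alpha_i(\overline\psi)}$ times an Euler product converging absolutely for $\Re s>1/2$. The classical zero-free region and bounds for these finitely many $L$-functions show that (C) applies to $F_i$, with $z=z_i$.

Now convolve with the coefficients of $G$, indexed by $(\fn_1,\fn_2,\fn_3)$. The terms with $N(\fn_1\fn_2\fn_3)>X^{1/4}$ contribute $O(X^{3-1/12})$. In the other terms apply (C) at $X_i/N\fn_i$, and expand the powers of $\log X_i-\log N\fn_i$ by Taylor's formula. The resulting sums over the $\fn_i$ converge absolutely and can be completed with a power saving. This gives the expansion, with
\[
\mathcal P_\bpsi(0)=\frac{[U:U^L]^3}{\prod_i\Gamma(z_i)}\lim_{s\to1^+}(s-1)^{3-\Delta(\bpsi)}F(s,s,s).
\]

Suppose that $\psi_1\psi_2\psi_3=1$. For $\p\notin S$, the Euler factor of $F$ at $(1,1,1)$ is
\[
\sum_{\min\ba=0}\sigma_\p(\ba)\prod_i(\psi_i(\p)t)^{a_i}=\frac{\rho_\p(\bpsi)}{\omega}=1+t\sum_ih_i(\p)\psi_i(\p)+O(t^2).
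\]
The series $\sum_\p(h_i(\p)\psi_i(\p)-z_i)/N\p$ converges, by \eqref{eq:hfourier} and (B). So the product in \eqref{eq:const} converges, and it vanishes only if one of its factors does. Comparing $F(s,s,s)$ with $\zeta_K(s)^{3-\Delta(\bpsi)}$ and using Abel's theorem, we find that the limit above is
\[
r_K^{3-\Delta(\bpsi)}\prod_{\p\in S}(1-t)^{3-\Delta(\bpsi)}\prod_{\p\notin S}(1-t^3)(1-t)^{-\Delta(\bpsi)}\rho_\p(\bpsi).
\]
The last assertion follows, with the constant $[U:U^L]^3r_K^3\prod_{\p\in S}(1-t)^3\prod_{\p\notin S}(1-t^3)$.
\end{proof}

\section{Proofs of main theorems}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:local}}
Suppose $\p\nmid g_1g_2g_3$. The events $\sU_1,\sU_2,\sU_3$ have probabilities $1/d_1,1/d_2,1/d_3$. They are pairwise independent, and independent of $\ba$. Outside $\sV_0$, at most two of the $\sV_k$ hold. By Lemmas \ref{lem:criterion} and \ref{lem:theta}, the soluble equations outside $\sV_0$ have measure
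\[
\sum_k\frac{\Theta_k}{d_k}-\sum_{i<j}\frac{\Theta_{ij}}{d_id_j}.
\]
On $\sV_0\smallsetminus\bigcup_k\sZ_k$ all four conditions $\sV_\nu$ hold. There, solubility means that \eqref{eq:red} has a nonzero solution, which has probability $1-\varepsilon_0$. On $\sZ_k$ only $\sV_k$ fails. There, solubility means that \eqref{eq:red} has a solution with $x_k\ne0$, which has probability $1-\varepsilon_0-\varepsilon_k$. Adding these contributions proves (i). Part (ii) follows from $\Theta_0>0$, the last assertion of Lemma \ref{lem:theta}, and Lemma \ref{lem:weil}.

Now let $\p$ be arbitrary, and recall that $b=2v_\p(L)+1$. For a triple $\ba$ with $\min\ba=0$, write its entries in increasing order as $0,r,r+s$. Translation invariance gives $\rho(\p)=\omega\sum_{\min\ba=0}t^{2r+s}\sigma_\p(\ba)$. By Lemma \ref{lem:periodic}, $\sigma_\p$ has period $L$ in $r$ for $r\ge1$, and period $L$ in $s$ for $s\ge L+b$. Summing the geometric series gives
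\begin{equation}\label{eq:wild}
\rho(\p)=\omega\sum_{\substack{\min\ba=0\\r\le L,\ s<2L+b}}
\frac{t^{2r+s}\,\sigma_\p(\ba)}{(1-t^{2L}\mathbf 1_{r\ge1})(1-t^L\mathbf 1_{s\ge L+b})}.
\end{equation}
By Lemma \ref{lem:periodic}(i), $\sigma_\p(\ba)$ is the proportion of coefficient triples modulo $\p^{r+s+b}$ with valuations $\ba$ for which \eqref{eq:gfe} has a primitive solution to that modulus. This proves (iii).\qed

\subsection{Proof of Theorem \ref{thm:global}}
For $\bx\in(K_S^\times)^3$ put $H(\bx)=\prod_{v\in S}\max_i|x_{i,v}|_v$. A point of $\PP^2(K)$ has coprime coordinates $\bA\in\OO_S^3$, unique up to the diagonal action of $U$, and its height is $H(\bA)$. Hence
\[
\Nloc_{\ell,m,n}(K;T)=\sum_{\bA\bmod U,\ H(\bA)\le T}f_S(\bA)f(\bA)+O(T^2).
\]
Fix $J$, and put $Q=(\log T)^{C_0}$ with $C_0$ large in terms of $J$. Below, $c_1,c_2,c_3$ are positive constants depending only on $K,S,L$.

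\emph{Smoothing.}
Let $\RR(T,Y)=\{\bx:H(\bx)\le T,\ |x_i|\ge Y\text{ for all }i\}$. The ratios $|x_{i,v}|_v/\max_j|x_{j,v}|_v$ are at most $1$, and their product over $v$ is $|x_i|/H(\bx)$. On $\RR(2T,1)$ they are therefore all at least $1/(2T)$. So an orbit of $(U^L)^3$ meets $\RR(2T,1)$ in $O((\log T)^{2\#S})$ orbits of the diagonal $U^L$. Counting ideals, we may restrict the sum to $\RR(T,T/Q)$ at a cost of $O(T^3Q^{-1}(\log T)^{2\#S})$.

The functions $\log H$ and $\log|x_i|$ are Lipschitz in the coordinates $\log|x_{i,v}|_v$ with $v\mid\infty$. Convolution in these coordinates gives smooth functions $w^\pm$ with
\[
\mathbf 1_{\RR(Te^{-1/Q},\,2T/Q)}\le w^-\le\mathbf 1_{\RR(T,\,T/Q)}\le w^+\le\mathbf 1_{\RR(Te^{1/Q},\,T/(2Q))},
\]
whose derivatives of order $r$ are $O_r(Q^r)$. Let $W=f_Sw^\pm$. Since $f_S$ is locally constant, $W$ satisfies the same derivative bounds. It is invariant under $(\KK^L)^3$ and under the diagonal $U$. As $f\ge0$, the two sums $\sum_{\bA\bmod U}W(\bA)f(\bA)$ enclose our restricted sum.

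\emph{Fourier expansion.}
Periodize $W$ and expand on $\YY^3$:
\[
\frac1{[U:U^L]}\sum_{\epsilon_1,\epsilon_2\in U^L}W(\epsilon_1x_1,\epsilon_2x_2,x_3)=\sum_\blam W_\blam(|x_1|,|x_2|,|x_3|)\,\blam(\bx).
\]
Each $W_\blam$ is smooth and supported in $[T/(2Q),2T]^3$. The left side has $O((\log T)^{2\#S})$ nonzero terms. Integrating by parts on $\YY^3$ a fixed number of times, we get
\[
\sum_\blam\|\blam\|\int|\partial_1\partial_2\partial_3W_\blam(\bX)|\,d\bX\ll(Q\log T)^{O(1)}.
\]
For any $F$ as in \S\ref{sec:sums}, partial summation gives
\[
\sum_{\bA\bmod U}W(\bA)F(\bA)=-\sum_\blam\int\Sigma(F;\bX,\blam)\,\partial_1\partial_2\partial_3W_\blam(\bX)\,d\bX.
\]
In particular this is $O(T^3/Q)$ if $F$ is negligible.

By Lemma \ref{lem:beta}, $\beta_S=1$ wherever $W\neq0$. Proposition \ref{prop:decouple} therefore lets us replace $f$ by $\kappa f^\flat$, then by $\kappa\tilde f$, and then discard all $\blam$ other than the $\overline{\bpsi_S}$. Apply Lemma \ref{lem:SD} to these, with $C$ large in terms of $C_0$, and integrate by parts again.

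Modulo $(U^L)^3$, additive Haar measure $d\bx$ on $K_S^3$ pushes forward to a multiple of $d\bX$ times Haar measure on $\YY^3$. Unfolding the definition of $W_\blam$ thus gives
\begin{equation}\label{eq:integral}
\sum_{\bA\bmod U}W(\bA)f(\bA)=c_1\kappa\sum_{\bpsi\in\widehat\GG^3}\int_{(K_S^\times)^3/U}W(\bx)\bpsi_S(\bx)\,p_\bpsi(|x_1|,|x_2|,|x_3|)\,d\bx+O(T^3/Q).
\end{equation}
Here $p_\bpsi=\partial_1\partial_2\partial_3M_\bpsi$. It equals $\prod_i(\log X_i)^{z_i-1}$ times a polynomial in the $1/\log X_i$ with constant term $\mathcal P_\bpsi(0)$. Since $z_i\le1$, it is bounded on the support of $W$.

\emph{Evaluation of the integrals.}
Let $\Phi=\prod_{v\in S}\Phi_v$, where each $\Phi_v$ is invariant under common scaling and is integrable on the unit polydisc of $K_v^3$, with mean $\langle\Phi_v\rangle$. Then
\begin{equation}\label{eq:polar}
\int_{\{H\le T\}/U}\Phi(\bx)\,d\bx=c_2T^3\prod_{v\in S}\langle\Phi_v\rangle.
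\end{equation}
To see this, substitute $\bx=a\cdot(y_1,y_2,1)$ and integrate over $a$. Both sides become constant multiples of
\[
T^3\prod_{v\in S}\int_{K_v^2}\Phi_v(y_1,y_2,1)\max(|y_1|_v,|y_2|_v,1)^{-3}\,dy_1\,dy_2.
\]

Taking $\Phi=1$ shows that $\{Te^{-1/Q}\le H\le Te^{1/Q}\}/U$ has volume $O(T^3/Q)$. Taking $\Phi=(H/|x_i|)^{1/2}$ and summing dyadically in $H$ shows that
\begin{equation}\label{eq:cusp}
\int_{\{H\le1\}/U}|x_i|^{-1/2}\,d\bx<\infty.
\end{equation}
So the part of $\{H\le2T\}/U$ with some $|x_i|\le2T/Q$ has volume $O(T^3Q^{-1/2})$. Both choices of $W$ in \eqref{eq:integral} therefore lead to
\[
\Nloc_{\ell,m,n}(K;T)=c_1\kappa\sum_\bpsi\int_{\RR(T,T/Q)/U}f_S(\bx)\bpsi_S(\bx)\,p_\bpsi(|x_1|,|x_2|,|x_3|)\,d\bx+O(T^3Q^{-1/3}).
\]

If $\psi=\psi_1\psi_2\psi_3\ne1$, there is $a\in K_S^\times$ with $|a|=1$ and $\psi_S(a)\ne1$. The substitution $\bx\mapsto a\bx$ shows that the integral vanishes.

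If $\psi=1$, substitute $\bx=T\mathbf y$, so that $1/Q\le|y_i|\le1$. Expand the powers of $\log T+\log|y_i|$ by Taylor's formula. This writes $p_\bpsi$ as
\[
\sum_{\nu<J}\frac{\Pi_{\bpsi,\nu}(\log|y_1|,\log|y_2|,\log|y_3|)}{(\log T)^{\Delta(\bpsi)+\nu}}
+O\left(\frac{\bigl(1+\sum_i\bigl|\log|y_i|\bigr|\bigr)^J}{(\log T)^{\Delta+J}}\right),
\]
where the polynomials $\Pi_{\bpsi,\nu}$ do not depend on $J$, and $\Pi_{\bpsi,0}=\mathcal P_\bpsi(0)$. By \eqref{eq:cusp}, every polynomial in the $\log|y_i|$ is integrable on $\{H\le1\}/U$, and extending the integrals to that domain costs $O(Q^{-1/3})$. For $C_0$ large, this proves the expansion in (ii).

\emph{The constants.}
By \eqref{eq:polar} and Lemma \ref{lem:SD}, $c_{\bpsi,0}$ is $c_3$ times the right side of \eqref{eq:const}. The whole argument applies to the exponents $(1,1,1)$ with the same $S$ and $L$, and hence with the same $c_3$. In that case every equation is soluble, and the right side of \eqref{eq:const} is $1$. Schanuel's theorem gives $c_3=1$, which proves \eqref{eq:const}.

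For trivial $\bpsi$, the archimedean factor is $3/4$ at a real place if all exponents are even, and is $1$ otherwise. Each $\rho(\p)$ is positive, because \eqref{eq:gfe} is soluble whenever $-A_1/A_2$ is the $L$-th power of a unit. As $\Delta(\bpsi)>\Delta$ for nontrivial $\bpsi$, part (i) follows.\qed

\section{Explicit examples}\label{sec:examples}

In this section $K=\Q$ unless stated otherwise.

\subsection{Small primes}\label{subsec:small}
For $(\ell,m,n)=(6,10,15)$ we have $(g_1,g_2,g_3)=(5,3,2)$. If $p>5$ and $p\not\equiv1\pmod{15}$, then $\bd$ is $(1,1,2)$, $(1,3,2)$ or $(5,1,2)$. The corresponding values of $\gamma$ are $0$, $1$ and $2$, whereas the coarse curve has genus $11$. Among these primes, only $7$ and $11$ fail \eqref{eq:range}.

Next take $(\ell,m,n)=(4,4,2)$ and $p=5$, which is excluded from the table in \cite{KK}. Scale so that $u_3=-1$. Fourth powers in $\F_5$ are $0$ or $1$, and one of $u_1$, $u_2$, $u_1+u_2$ is always a square or zero. So $\varepsilon_0=0$. There is no solution with $x_1\neq0$ exactly when $(u_1,u_2)$ is $(2,1)$ or $(3,4)$. So $\varepsilon_1=1/8$, and likewise $\varepsilon_2=1/8$.

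The event $\sZ_3$ is empty, and $\sZ_1$ consists of the translates of the triples $(4r,0,4r-2)$ with $r\ge1$. Hence $\Theta_1^*=\Theta_2^*=\omega t^6/(1-t^8)$, and
\[
R_{(2,2,4)}(1/5)-\rho_{4,4,2}(5)=\frac28\cdot\frac{16}{31}\cdot\frac{25}{390624}=\frac{25}{3027336}.
\]

\subsection{Leading terms}\label{subsec:lead}
Over $\Q$, if $g_i=r$ is prime then $\alpha_i=1-1/r$. The data in Theorem \ref{thm:global}(i) for some signatures are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|c|c|}\hline
$(\ell,m,n)$ & $K$ & $(\alpha_1,\alpha_2,\alpha_3)$ & $\Delta$ & $\kappa$ & $\delta_\infty$\\\hline
$(2,2,n)$, $n$ odd & any & $(1,1,1/2)$ & $1/2$ & $1$ & $1$\\
$(2,2,n)$, $n$ even & any & $(1/2,1/2,1/2)$ & $3/2$ & $2$ & $(3/4)^{r_1}$\\
$(3,3,2)$ & $\Q$ & $(1,1,2/3)$ & $1/3$ & $1$ & $1$\\
$(2,3,6)$ & $\Q$ & $(2/3,1/2,1)$ & $5/6$ & $1$ & $1$\\
$(6,10,15)$ & $\Q$ & $(4/5,2/3,1/2)$ & $31/30$ & $1$ & $1$\\
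$(3,3,3)$ & $\Q(\sqrt{-3})$ & $(1/3,1/3,1/3)$ & $2$ & $3$ & $1$\\\hline
\end{tabular}
\end{center}

\subsection{A secondary term for $(\ell,m,n)=(8,8,8)$}\label{subsec:888}
We prove \eqref{eq:888}. Here $\GG=(\Z/8\Z)^\times$. The value of $\alpha_i$ is $11/32$ at the trivial character, $-5/32$ at the character of $\Q(\sqrt{-1})$, and $-1/32$ at the character $\chi$ of $\Q(\sqrt{2\epsilon})$, for either sign $\epsilon=\pm1$.

Thus $\Delta=63/32$. The six triples obtained by permuting $(\chi,\chi,1)$ have $\Delta(\bpsi)=87/32$. All other nontrivial triples with product $1$ have $\Delta(\bpsi)\ge95/32$. By symmetry, it suffices to show that $c_{\bpsi,0}>0$ for $\bpsi=(\chi,\chi,1)$. The product of gamma values in \eqref{eq:const} is positive, so we check the local factors.

At the real place, $\rho_\infty(\bpsi)$ is $3/4$ if $\epsilon=1$ and $-1/4$ if $\epsilon=-1$.

Let $p$ be odd. If $\chi(p)=1$, then $\rho_p(\bpsi)=\rho(p)>0$. Suppose $\chi(p)=-1$, and put $d=\gcd(p-1,8)$. Lemma \ref{lem:criterion} gives $\sigma_p(\ba)\ge1/d$ when $a_1=a_2$. It gives $\sigma_p(\ba)\le1/d$ when $a_1+a_2$ is odd, because then at most one pair of valuations is congruent modulo $8$. As $t\le1/3$,
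\[
\rho_p(\bpsi)\ge\frac1d\left(\frac{1-t}{1+t}-\frac{2t}{(1+t)^2}\right)>0.
\]

Let $p=2$. We have $(\Z_2^\times)^8=1+32\Z_2$, and the local character satisfies $\chi_2(2)=1$, $\chi_2(5)=-1$ and $\chi_2(-1)=\epsilon$. In a solution, exactly two terms have the least valuation. So the equation is soluble if and only if, for some pair with $a_i\equiv a_j\pmod8$, one of the following holds:
\begin{itemize}
\item $u_i+u_j\equiv0\pmod{32}$;
\item $a_k-a_i\equiv r\pmod 8$ with $1\le r\le4$, and $u_i+u_j+2^ru_k\equiv0\pmod{32}$.
\end{itemize}
For a given pair these two congruences are disjoint, and each has probability $1/16$.

If the only congruent pair contains the index $3$, then each congruence just determines $u_3$ modulo $32$, and $\chi_2(u_1u_2)$ averages to $0$. Otherwise $a_1\equiv a_2\pmod8$ or the equation is insoluble. Let $w_r>0$ be the probability that $a_1\equiv a_2$ and $a_3-a_1\equiv r\pmod8$.

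For $1\le r\le7$, the first congruence contributes $\epsilon/16$ to the conditional mean. For $r=1,2,3,4$, the second contributes $\epsilon/16$ times the mean of $\chi_2(1+2^ru)$ over units $u$. These means are $0,-1,1,1$ respectively. For $r=0$, inclusion--exclusion over the three pairs gives $\epsilon/16-(2\epsilon+1)/256$. Therefore
\[
\epsilon\,\rho_2(\bpsi)=\frac{w_1+2w_3+2w_4+w_5+w_6+w_7}{16}+\frac{14-\epsilon}{256}\,w_0>0.
\]
So $\rho_\infty(\bpsi)\rho_2(\bpsi)>0$ for both signs, and $c_{\bpsi,0}>0$. Theorem \ref{thm:global}(ii) with $J=1$ now gives \eqref{eq:888}.

\end{document}
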